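\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.6cm]{geometry}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
{\large\bf On the convergence and the exact growth\\ of generalized power series satisfying an ODE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We prove that a generalized power series with complex exponents (logarithms are allowed) formally satisfying an algebraic or analytic ODE either converges or has an exact Gevrey order, given by a slope of the Newton polygon. This yields a necessary and sufficient condition of convergence. Under natural assumptions on the leading terms we also find the Gevrey type, and show that the known sufficient condition is necessary for convergence to persist under perturbations. The proof is based on a continuous deformation of weighted norms.
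\end{abstract}

\section{Introduction}

This paper deals with formal series
\begin{equation}\label{series}
\varphi=\sum_{k=0}^{\infty}p_k(\ln x)\,x^{s_k},\qquad p_k\in{\mathbb C}[t]\setminus\{0\},\quad s_k\in{\mathbb C},\quad \Re s_0\le\Re s_1\le\ldots\to+\infty,
\end{equation}
with pairwise distinct exponents, which are solutions of an ordinary differential equation
\begin{equation}\label{ode}
F(x,y,\delta y,\ldots,\delta^ny)=0,\qquad \delta=x\frac d{dx}.
\end{equation}
If all the $p_k$ are constants, then $\varphi$ is a generalized power series; in general it is a Dulac series with complex exponents. Finite sums are allowed. The function $F(x,y_0,\ldots,y_n)\not\equiv0$ is either a polynomial or is holomorphic near the origin, and in the second case we require $\Re s_0>0$. In both cases the substitution of $\Phi=(\varphi,\delta\varphi,\ldots,\delta^n\varphi)$ into $F$ produces a well defined series of the form (\ref{series}).

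Put $v(\varphi)=\Re s_0$ and $v(0)=+\infty$. The {\it leading part} $\varphi^\circ$ is the sum of all the terms with $\Re s_k=v(\varphi)$. The linearization of (\ref{ode}) along $\varphi$ is the operator
$$
L=\sum_{l=0}^nA_l\,\delta^l,\qquad A_l=\frac{\partial F}{\partial y_l}(x,\Phi),\qquad v_l=v(A_l).
$$
If $L\ne0$, its {\it Newton polygon} is the convex hull of the quadrants $(-\infty,l]\times[v_l,+\infty)$ with $A_l\ne0$. Let $\kappa_1<\ldots<\kappa_r$ be its finite positive slopes. When $A_n\ne0$, the equality $r=0$ means that $v_l\ge v_n$ for all $l$.

Denote by $|p|_1$ the sum of the moduli of the coefficients of a polynomial $p$, and for $\sigma\ge0$ define the {\it type}
$$
\tau_\sigma(\varphi)=\limsup_{k\to\infty}\left(\frac{|p_k|_1}{\Gamma(1+\sigma\,\Re s_k)}\right)^{1/\Re s_k}
$$
(it is zero for a finite sum). The series has {\it Gevrey order} $\sigma$ if $\tau_\sigma<\infty$. We call the order {\it exact} if $0<\tau_\sigma<\infty$, which is stronger than saying that $\sigma$ cannot be decreased.

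For a Taylor series $\varphi$ with $A_n\ne0$, Malgrange \cite{Mal} proved that $\varphi$ converges if $r=0$ and has Gevrey order $1/\kappa_1$ otherwise. The least Gevrey order of a divergent Taylor solution is one of the numbers $1/\kappa_i$; this is due to Ramis \cite{Ra1,Ra2} for linear equations and to Sibuya \cite[App.~2]{Si} for nonlinear ones.

For generalized power series and polynomial $F$, Gontsov and Goryuchkina \cite[Th.~1]{GG1} established convergence when $A_n\ne0$ and the first exponent of $A_n$ does not exceed that of any $A_l$, complex numbers being compared first by real and then by imaginary parts. Most of their later results assume that
\begin{equation}\label{const}
v(A_l-\alpha_lx^\nu)>\Re\nu,\quad l=0,\ldots,n,\qquad\mbox{for some }\nu\in{\mathbb C},\ (\alpha_0,\ldots,\alpha_n)\in{\mathbb C}^{n+1}\setminus\{0\}.
\end{equation}
Under this assumption they proved convergence for analytic $F$ if $\alpha_n\ne0$ \cite[Th.~5]{GG5}, and the upper bound $1/\kappa_1$ for the Gevrey order if $F$ is a polynomial and $A_n\ne0$ \cite{GG2}. For Dulac series with integer exponents and polynomial $F$, convergence in the case $A_n\ne0$, $r=0$ was obtained in \cite{GG3} under (\ref{const}) and in \cite{GG4} without it. A version of \cite{GG3} with complex exponents is stated in a remark in its preprint; see also Samovol \cite{Sa}. All these results are upper bounds. For complex or irrational exponents we know of no earlier theorem on the exact order or on the necessity of the convergence condition.

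Our main result is the following alternative. Sectors are taken on the Riemann surface of the logarithm, with the vertex at the origin.
\medskip

{\bf Theorem 1.} {\it Let the series $(\ref{series})$ formally satisfy $(\ref{ode})$, and let $L\ne0$. Then exactly one of the following holds:

{\rm(a)} $\varphi$ converges absolutely and uniformly in every sector of finite opening and sufficiently small radius;

{\rm(b)} $\varphi$ converges on no open set, and $0<\tau_{1/\kappa_i}(\varphi)<\infty$ for one of the slopes $\kappa_i$.

\noindent In particular, $\varphi$ converges if $r=0$, while for $r>0$ it converges if and only if $\tau_{1/\kappa_r}(\varphi)=0$. If $L=0$, the alternative still holds with some positive number in place of $\kappa_i$.}
\medskip

The case $r=0$ contains Theorem~1 of \cite{GG1}. It imposes no condition on imaginary parts or on the form of the leading parts, and it does not require $A_n\ne0$. For $r>0$ the theorem extends the Ramis--Sibuya theorem to all series (\ref{series}).

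A solution may happen to converge although $r>0$. The next theorem shows that such convergence is unstable, so that the condition $r=0$ is sharp. The assumption (\ref{const}) holds automatically for real exponents without logarithms.
\medskip

{\bf Theorem 2.} {\it Let $A_n\ne0$ and let $(\ref{const})$ hold. For every sufficiently large integer $N$ and every $c\in\mathbb C$, the equation $F(x,y,\ldots,\delta^ny)=c\,x^N$ has a unique solution $\varphi_c$ of the form $(\ref{series})$ with $v(\varphi_c-\varphi)\ge N-\Re\nu$. It is free of logarithms if $\varphi$ is. If $r=0$, then all the $\varphi_c$ converge. If $r>0$, then $\varphi_c$ diverges and has exact Gevrey order $1/\kappa_1$ for all $c$ outside a set of logarithmic capacity zero.}
\medskip

Finally, the type of a divergent solution can be read off the corresponding edge, as in Ramis's theory of linear equations \cite{Ra2}.
\medskip

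{\bf Theorem 3.} {\it Let all the $p_k$ be constants, and let case {\rm(b)} hold with the slope $\kappa=\kappa_i$. Let $(j,v_j)$ be the left end of the edge of this slope and $J$ the set of all $l$ such that $(l,v_l)$ lies on this edge. Suppose that there are $\mu,\lambda\in\mathbb C$ and constants $\beta_l$ with
$$
A_l^\circ=\beta_l\,x^{\mu+(l-j)\lambda},\qquad l\in J
$$
$($for real exponents this is always so, with $\lambda=\kappa)$. Then $\tau_{1/\kappa}(\varphi)=|\lambda/\zeta|^{1/\kappa}$ for some root $\zeta$ of the polynomial $\chi(z)=\sum_{l\in J}\beta_lz^{l-j}$.}
\medskip

The reduction (\ref{reduced}) below comes from \cite{Mal}, and the idea that one vertex of the polygon dominates between two consecutive slopes comes from Ramis's work. Lemma~2 extends results of \cite{GS,GG1,GG4} on exponents and degrees, and our treatment of logarithms in the norms follows \cite{GG3,GG4}. The use of polynomial dependence on a parameter in Theorem~2 goes back to Il'yashenko \cite{Il} and P\'erez-Marco \cite{PM}. Ramis's index theorems are not available for the series (\ref{series}). We replace them by an a priori estimate that is uniform over a family of weights (Lemma~4) and a continuity argument inside this family (Lemma~5). We do not treat summability, nor series with coefficients rational in $\ln x$ as in \cite{GG4}.

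\section{Auxiliary lemmas}

We write $t=\ln x$. The {\it level} of a monomial $x^st^d$ is $\Re s$, and $g_{[a]}$ denotes the (finite) sum of the terms of level $a$ in a series $g$.

We may assume that $v(\varphi)>0$. Indeed, if $F$ is a polynomial, we substitute $y=x^{-m}z$ and multiply the equation by $x^{m'}$, with suitable positive integers $m,m'$. The new linearization is $x^{m'-m}\sum A_l(\delta-m)^l$. The polygon is shifted vertically, the leading parts on its edges of positive slope are multiplied by $x^{m'-m}$, and the types and the property (\ref{const}) are preserved. After this normalization all $v_l\ge0$.
\medskip

{\bf Lemma 1.} {\it The series $\varphi$ satisfies an equation $G(x,y,\ldots,\delta^my)=0$, where $m\le n$, the function $G$ is holomorphic near the origin, and $\partial G/\partial y_m$ does not vanish along $\varphi$.}
\medskip

{\bf Proof.} Take a nonzero holomorphic germ $H(x,y_0,\ldots,y_m)$ vanishing along $\varphi$, with $m$ minimal, and write $H=\sum_pH_p(x,y_0,\ldots,y_{m-1})\,y_m^p$. Suppose that all the derivatives $\partial^pH/\partial y_m^p$ vanish along $\varphi$. Since $v(\delta^m\varphi)>0$, we can pass from $y_m=\delta^m\varphi$ to $y_m=0$ by the Taylor formula, and we find that all the $H_p$ vanish along $\varphi$. By minimality they are zero (for $m=0$ this is obvious), a contradiction. Let $p\ge1$ be the order of the first derivative that does not vanish along $\varphi$. Then $G=\partial^{p-1}H/\partial y_m^{p-1}$ is as required. \hfill$\Box$
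\medskip

In the rest of this section $L\ne0$. Given $M>0$, write $\varphi=\psi+u$, where $\psi$ is the sum of the terms of levels at most $M$. Expanding $F$ in $y_0,\ldots,y_n$ at $(x,\psi,\ldots,\delta^n\psi)$ we get
\begin{equation}\label{reduced}
f+\sum_{l=0}^nB_l\,\delta^lu+\sum_{|q|\ge2}Q_q\,U^q=0,\qquad U^q=u^{q_0}(\delta u)^{q_1}\cdots(\delta^nu)^{q_n},
\end{equation}
where $v(f)>M$, $v(B_l-A_l)>M$ and $v(Q_q)\ge0$. The series $f,B_l,Q_q$ are power series in finitely many monomials of positive level, namely in $x$ and the $x^{s_k}t^d$ with $\Re s_k\le M$, $d\le\deg p_k$.
\medskip

{\bf Lemma 2.} {\it The exponents $s_k$ generate a finitely generated group. The number of them with $\Re s_k\le a$ grows at most polynomially in $a$. There is $C\ge1$ such that every monomial $x^st^d$ of $\varphi$ satisfies}
\begin{equation}\label{cone}
|s|+d\le C\,\Re s.
\end{equation}

{\bf Proof.} Let $v_*=\min v_l$ and write
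$$
L^\circ=\sum_l(A_l)_{[v_*]}\delta^l=\sum_{\mathfrak m}{\mathfrak m}\,P_{\mathfrak m}(\delta),
$$
where $\mathfrak m$ runs over finitely many distinct monomials of level $v_*$ and the $P_{\mathfrak m}$ are nonzero polynomials with constant coefficients. Take $M\ge v_*+2$ greater than the real parts of all their roots.

Let $\ell$ be a real additive function on monomials with $\ell(t)\ge0$. Order the monomials $x^st^d$ of each level lexicographically by $(\ell,\Im s,d)$. This order is compatible with multiplication, and $P(\delta)x^st^d$ equals $P(s)x^st^d$ plus smaller terms. Hence for a nonzero sum $g$ of monomials of one level $a>M$, the greatest monomial of $L^\circ g$ is the product of the greatest $\mathfrak m$ and the greatest monomial of $g$. In particular, $L^\circ g\ne0$ (take $\ell=0$).

The part of (\ref{reduced}) of level $a+v_*$ reads
\begin{equation}\label{recursion}
-L^\circ u_{[a]}=\Bigl(f+\sum_l\bigl(B_l-(A_l)_{[v_*]}\bigr)\delta^lu+\sum_{|q|\ge2}Q_qU^q\Bigr)_{[a+v_*]}.
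\end{equation}
Here $v(B_l-(A_l)_{[v_*]})\ge v_*+\eta$ for some $\eta>0$, and $v(u)>M$. So the right hand side involves only terms of $u$ of levels less than $a$. Let $\cal G$ be the group generated by $1$ and the exponents of $\psi$; it contains the exponents of all the $\mathfrak m$. If $a$ were the first level at which $u$ has exponents outside $\cal G$, then $L^\circ$ would annihilate the sum of the corresponding terms, which is impossible. Thus all $s_k\in\cal G$.

Now let $\ell(x^st^d)$ be either $d$ or, up to sign, a coordinate of $s$ in a basis of $\cal G$. For a finite sum let $\ell$ denote the maximum over its monomials. There is $C_0$ such that $|\ell|\le C_0b$ on all the monomials of level $b$ in $f,B_l,Q_q$. We prove by induction on $a$ that
$$
\ell(u_{[a]})\le D(a-v_*-1)
$$
for a large constant $D\ge C_0$. The operator $\delta$ does not increase $\ell$. By the inductive assumption, the values of $\ell$ on the three groups of terms on the right of (\ref{recursion}) do not exceed, respectively,
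$$
C_0(a+v_*),\qquad C_0(v_*+\eta)+D(a-v_*-1-\eta),\qquad D(a-v_*-2).
$$
As $a>v_*+2$, one can choose $D$ independently of $a$ so that each of these is at most $D(a-v_*-1)-C_0v_*$. Since $\ell(u_{[a]})\le\ell(L^\circ u_{[a]})+C_0v_*$, the induction is complete. Thus $\deg p_k$ and the integer coordinates of $s_k$ are $O(\Re s_k)$, which implies the lemma. \hfill$\Box$
\medskip

{\bf Lemma 3.} {\it If $\tau_0(\varphi)<\infty$, then statement {\rm(a)} of Theorem~$1$ holds. If $\tau_0(\varphi)=\infty$, then $\varphi$ converges on no open set.}
\medskip

{\bf Proof.} For $|\arg x|\le\Theta$ and small $|x|$, (\ref{cone}) gives
$$
|p_k(\ln x)x^{s_k}|\le|p_k|_1\bigl(e^{C\Theta}|\ln x|^C|x|\bigr)^{\Re s_k}\le|p_k|_1\,|x|^{\Re s_k/2}.
$$
Together with the bound on the number of exponents this proves the first claim, also after multiplication of $\varphi$ by $x^{-m}$. If $\varphi$ converges on an open set, then by Baire's theorem its terms are uniformly bounded on some disc of the $t$-plane. By (\ref{cone}), $\ln|p_k(t)|\le O(\Re s_k)$ on this disc. Since $\deg p_k\le C\,\Re s_k$, Cauchy's inequalities give $\tau_0(\varphi)<\infty$. \hfill$\Box$
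\medskip

We now introduce norms. Fix $C$ as in Lemma~2 (any larger constant will also do), $\theta\ge0$ and $R\ge2C$. For a finite sum put
$$
\Bigl|\sum g_{s,d}\,x^st^d\Bigr|=\sum|g_{s,d}|\,e^{\theta\,\Im s}R^d.
$$
This norm is submultiplicative, and is multiplicative if one of the factors is a single term. Since $\delta(x^st^d)=s\,x^st^d+d\,x^st^{d-1}$, a series $g$ whose monomials satisfy (\ref{cone}) obeys
\begin{equation}\label{delta}
\tfrac12\,a\,|g_{[a]}|\le|\delta g_{[a]}|\le2Ca\,|g_{[a]}|.
\end{equation}

A {\it weight} is a nondecreasing function $\omega:[0,\infty)\to[1,\infty)$. For a series $g$ with $v(g)\ge0$ put
$$
w(a)=\exp\Bigl(-\int_0^a\ln\omega(b)\,db\Bigr),\qquad\|g\|_\omega=\sum_a|g_{[a]}|\,w(a).
$$
The function $\ln w$ is concave and nonincreasing. Hence, for $a,b,V\ge0$,
\begin{gather}
\omega(a+b)^{-b}\le\frac{w(a+b)}{w(a)}\le\omega(a)^{-b},\qquad w(a+b)\le w(a)\,w(b),\label{w1}\\
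w(a+b)\,w(2V)\le w(a+V)\,w(b+V)\qquad\mbox{if }a,b\ge V.\label{w2}
\end{gather}
In particular, $\|\cdot\|_\omega$ is submultiplicative.

For a nondecreasing function $h\ge0$ and $\Lambda\ge1$ denote the weight $\max(\Lambda,h)$ by $\Lambda\vee h$. We call $g$ {\it $h$-finite} if, for some $\Lambda$ and $\omega=\Lambda\vee h$, the sums $\sum_aa^m|g_{[a]}|w(a)$ are finite for all $m\ge0$. The norms of $x,\psi,\ldots,\delta^n\psi$ are small for a large constant weight. Substituting them into the Taylor series of $F$, we see that $f$ and the $B_l$ are $h$-finite for every $h$, and that there are $\Lambda_0,\varepsilon_0,C_F>0$ with
\begin{equation}\label{cauchy}
\sum_{|q|\ge2}\|Q_q\|_\omega\,\varepsilon_0^{|q|}\le C_F\qquad\mbox{for all }\omega\ge\Lambda_0.
\end{equation}

These norms detect the type. If $\omega=\Lambda\vee Ka^\sigma$ with $\sigma>0$, then by Stirling's formula $w(a+c)\,\Gamma(1+\sigma a)=(\sigma^\sigma/K)^aa^{O(1)}$ for fixed $c$ and $a\to\infty$. Let a series $g$ have the properties listed in Lemma~2. The norms $|p_k|_1$ and $|p_k(t)x^{s_k}|$ of its terms differ by a factor at most $E^{\Re s_k}$, where $E$ is a constant, and $E=1$ if $\theta=0$ and there are no logarithms. Therefore:

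\smallskip
(N1) if $\sigma>0$ and $K>E\sigma^\sigma\tau_\sigma(g)$, then $g$ is $Ka^\sigma$-finite;

(N2) if $\sigma\ge0$ and $\sum_a|g_{[a]}|w(a+c)<\infty$ for $\omega=\Lambda\vee Ka^\sigma$ and some $c\ge0$, then $\tau_\sigma(g)<\infty$; for $\sigma>0$ one has moreover $\sigma^\sigma\tau_\sigma(g)\le EK$.
\smallskip

The next two lemmas use the following data. Let $(j,v_j)$ be a vertex of the polygon, and let $\sigma\ge0$ and $V$ satisfy
\begin{equation}\label{V}
V>v_l\ \mbox{ whenever }A_l\ne0,\qquad\sigma(V-v_j)\ge n-j.
\end{equation}
Such a $V$ exists if $\sigma>0$ or $j=n$. Put $h_-(a)=Ka^\sigma$ with $K>0$. Let $h_+\ge0$ be a continuous, strictly increasing, unbounded function with $h_+(a)\ge h_-(a)$ for large $a$. For large $\Lambda$ define $a_\Lambda$ by $h_+(a_\Lambda)=\Lambda$, so that $a_\Lambda\to\infty$ as $\Lambda\to\infty$. Let ${\cal W}_\Lambda$ be the set of all weights with
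$$
\Lambda\vee h_-\le\omega\le\Lambda\vee h_+.
$$
Each of them equals $\Lambda$ on $[0,a_\Lambda]$ and lies between $h_-$ and $h_+$ on $[a_\Lambda,\infty)$. All the symbols $O$, $o$ involving these weights refer to $\Lambda\to\infty$ and are uniform in $\omega\in{\cal W}_\Lambda$. Put
$$
X_\omega(g)=\sum_aa^j\,|g_{[a]}|\,w(a+v_j).
$$

Let $H$ be $h_-$-finite with $v(H)\ge c\ge0$, and let $g$ satisfy (\ref{cone}) and $v(g)\ge a_\Lambda$. Then, uniformly in $g$,
\begin{equation}\label{term}
\|H\delta^lg\|_\omega\le(2C)^l\bigl(|H_{[c]}|+o(1)\bigr)\,Y_{l,c}\,X_\omega(g),\qquad Y_{l,c}=\sup_{a\ge a_\Lambda}\frac{a^{l-j}\,w(a+c)}{w(a+v_j)}.
\end{equation}
Indeed, we use (\ref{delta}) and $w(a+b)\le w(a+c)w(b-c)$. The sum $\sum_b|H_{[b]}|w(b-c)$ is largest for $\omega=\Lambda\vee h_-$, and for this weight it tends to $|H_{[c]}|$ by dominated convergence.

Put $\sigma_0=\infty$, $\sigma_i=1/\kappa_i$ for $1\le i\le r$, and $\sigma_{r+1}=0$. Number the vertices of the polygon by $0,\ldots,r$ from left to right.
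\medskip

{\bf Lemma 4.} {\it Let $(j,v_j)$ be the $i$-th vertex, let $\sigma_{i+1}\le\sigma<\sigma_i$, and let $(\ref{V})$ hold. One can choose $\theta,R$ and positive $K,\varepsilon,C_1$ with the following property. Let $h_+=\varepsilon a^{\sigma_i}$ if $i\ge1$, and let $h_+$ be any function as above if $i=0$. Let $B_0,\ldots,B_n$ be any $h_-$-finite series with $v(B_l-A_l)>V$. Then for all large $\Lambda$, all $\omega\in{\cal W}_\Lambda$, and all $g$ satisfying $(\ref{cone})$, $v(g)\ge a_\Lambda$ and $X_\omega(g)<\infty$, one has}
\begin{equation}\label{apriori}
X_\omega(g)\le C_1\Bigl\|\sum_{l=0}^nB_l\,\delta^lg\Bigr\|_\omega.
\end{equation}

{\bf Proof.} Among the terms of $A_j^\circ$ of highest degree in $t$ take the one with the greatest $\Im s$. Choosing first $\theta$ and then $R$ large, we make its norm exceed the sum of the norms of all the other terms of $A_j^\circ$ by some $\gamma>0$. Then $|A_j^\circ g_{[a]}|\ge\gamma|g_{[a]}|$, and the same holds with $\delta^jg$ in place of $g$. By (\ref{delta}),
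$$
\|A_j^\circ\delta^jg\|_\omega\ge2^{-j}\gamma\,X_\omega(g).
$$
By (\ref{term}) with $c=v_j$, the term $(B_j-A_j^\circ)\delta^jg$ has norm $o(1)X_\omega(g)$.

For $l\ne j$ we apply (\ref{term}) to $H=B_l$ and $c=\min(v_l,V)$. Here $H_{[c]}=A_l^\circ$, which is zero if $A_l=0$. We estimate $Y_{l,c}$ by (\ref{w1}), assuming that $a_\Lambda\ge\max(1,V)$.

If $l>j$, then $\sigma(c-v_j)\ge l-j$, by the convexity of the polygon or by (\ref{V}). So $c>v_j$, and $\omega\ge h_-$ gives $Y_{l,c}\le K^{-(c-v_j)}$.

If $l<j$ and $c\ge v_j$, then $Y_{l,c}\le1/a_\Lambda$.

If $l<j$ and $c<v_j$, then $i\ge1$ and $\sigma_i(v_j-c)\le j-l$ by convexity. Hence
$$
Y_{l,c}\le\sup_{a\ge a_\Lambda}a^{l-j}h_+(2a)^{v_j-c}\le2^j\varepsilon^{v_j-c}.
$$

Choose $K$ large and $\varepsilon$ small, depending only on $C$, $V$ and the leading parts $A_l^\circ$. Then for large $\Lambda$ the norms of all the terms other than $A_j^\circ\delta^jg$ add up to at most $2^{-j-1}\gamma X_\omega(g)$. This proves (\ref{apriori}) with $C_1=2^{j+1}/\gamma$. \hfill$\Box$
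\medskip

The last lemma turns the linear estimate into a gain of regularity for the nonlinear equation. The series $u^*$ in it is needed only for Theorem~3.
\medskip

{\bf Lemma 5.} {\it Assume $(\ref{V})$ and take $M=2V+2$ in $(\ref{reduced})$. Let $u$ be $h_+$-finite, and let $u^*$ be an $h_-$-finite sum of some of its terms. Denote by $g$ the sum of the terms of $u-u^*$ of levels greater than $a_\Lambda$. Suppose that $(\ref{apriori})$ holds for this $g$ and the $B_l$ from $(\ref{reduced})$, with a fixed $C_1$, whenever $\Lambda$ is large, $\omega\in{\cal W}_\Lambda$ and $X_\omega(g)<\infty$. Then $X_\omega(u)<\infty$ for $\omega=\Lambda\vee h_-$ and all large $\Lambda$.}
\medskip

{\bf Proof.} If $H$ is $h$-finite and $v(H)\ge M$, then
\begin{equation}\label{small}
\sum_aa^n|H_{[a]}|\,w(a)=O(\Lambda^{-M})\qquad\mbox{for }\omega=\Lambda\vee h.
\end{equation}
Indeed, if $w_1$ corresponds to a fixed weight $\Lambda_1\vee h$, then $w(a)\le\Lambda^{-M}w_1(a)/w_1(M)$ for $a\ge M$ and $\Lambda\ge\Lambda_1$.

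Put $u'=u-g$. It consists of $u^*$ and of terms of $u$ of levels at most $a_\Lambda$, and on these levels all the weights of ${\cal W}_\Lambda$ coincide with $\Lambda\vee h_+$. Apply (\ref{small}) to $f$ and $u^*$ with $h=h_-$, and to $u$ with $h=h_+$. Since the $\|B_l\|_\omega$ are bounded, we obtain
\begin{equation}\label{source}
\|f\|_\omega+X_\omega(u')+\Bigl\|\sum_lB_l\,\delta^lu'\Bigr\|_\omega=O(\Lambda^{-M}).
\end{equation}

Next we estimate the nonlinear terms. Write $X=X_\omega(u)$. By (\ref{w1}) and (\ref{V}), for $a\ge1$ we have $a^nw(a+V)\le K^{-(V-v_j)}a^jw(a+v_j)$. Therefore
$$
\sum_a|\delta^lu_{[a]}|\,w(a+V)\le C_2X,\qquad l=0,\ldots,n,
$$
with $C_2$ independent of $\Lambda$ and $\omega$. For large $\Lambda$ we have $w(2V)=\Lambda^{-2V}$. By (\ref{w2}), the monotonicity of $w$ and induction on $p\ge2$,
$$
w(a_1+\ldots+a_p)\le\Lambda^{2V(p-1)}\,w(a_1+V)\cdots w(a_p+V),\qquad a_1,\ldots,a_p\ge V.
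$$
Thus $\|U^q\|_\omega\le\Lambda^{-2V}(C_2\Lambda^{2V}X)^{|q|}$ for $|q|\ge2$. If $X\le\Lambda^{-2V-1}$, then (\ref{cauchy}) shows that $\|\sum Q_qU^q\|_\omega=O(\Lambda^{-2V-2})$. In this case (\ref{reduced}), (\ref{apriori}) and (\ref{source}) give $X=X_\omega(u')+X_\omega(g)=O(\Lambda^{-2V-2})$. Hence, for all large $\Lambda$ and all $\omega\in{\cal W}_\Lambda$,
\begin{equation}\label{gap}
X_\omega(u)\le\Lambda^{-2V-1}\quad\Longrightarrow\quad X_\omega(u)\le\tfrac12\Lambda^{-2V-1}.
\end{equation}

For $T\ge0$ let $\omega_T\in{\cal W}_\Lambda$ equal $\Lambda\vee h_-$ on $[0,T)$ and $\Lambda\vee h_+$ on $[T,\infty)$. The corresponding $w_T(a)$ is continuous and nondecreasing in $T$, and $w_T/w_0$ is bounded when $T$ is bounded. So $X(T)=X_{\omega_T}(u)$ is finite, and it is continuous in $T$ by dominated convergence. By (\ref{small}), $X(0)=O(\Lambda^{-2V-2})$, so $X(0)\le\Lambda^{-2V-1}$ for large $\Lambda$. Continuity and (\ref{gap}) now imply $X(T)\le\frac12\Lambda^{-2V-1}$ for all $T$. It remains to let $T\to\infty$ and use monotone convergence. \hfill$\Box$

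\section{Proof of Theorem 1}

Let $L\ne0$. We first prove the following statement.
\smallskip

{\it Let $(j,v_j)$ be the $i$-th vertex, and suppose that $i=0$ or $\tau_{\sigma_i}(\varphi)=0$. Let $\sigma_{i+1}\le\sigma<\sigma_i$, with $\sigma>0$ if $j<n$. Then $\tau_\sigma(\varphi)<\infty$.}
\smallskip

Choose $V$ by (\ref{V}), put $M=2V+2$, and take the parameters provided by Lemma~4. If $i\ge1$, then $u$ is $h_+$-finite for $h_+=\varepsilon a^{\sigma_i}$ by (N1). If $i=0$, the choice of $h_+$ is free. As $w(m)\le1/\omega(m-1)$, we can take $h_+$ growing so fast that
$$
w(m)\sum_{m\le a<m+1}|u_{[a]}|\le e^{-m},\qquad m=1,2,\ldots,
$$
for $\omega=1\vee h_+$, and again $u$ is $h_+$-finite. By Lemma~4, Lemma~5 applies with $u^*=0$. Its conclusion together with (N2) proves the statement.

Now we pass through the vertices from left to right, taking $\sigma=\sigma_{i+1}$ for $i<r$. Each step gives $\tau_{\sigma_{i+1}}(\varphi)<\infty$. If this number is positive, then $\tau_0(\varphi)=\infty$, and (b) holds by Lemma~3. If it is zero, we move to the next vertex. Thus either (b) holds, or the statement above applies to the last vertex, $i=r$. In the latter situation there are two cases.

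If $A_n\ne0$, then $j=n$ and we may take $\sigma=0$. So $\tau_0(\varphi)<\infty$, and (a) holds by Lemma~3. This completes the proof of the alternative when $A_n\ne0$.

If $A_n=0$, we get $\tau_\sigma(\varphi)<\infty$ for all small $\sigma>0$, and hence $\tau_\sigma(\varphi)=0$ for all $\sigma>0$. Apply the case already proved to the equation $G=0$ of Lemma~1. Case (b) is impossible for it, so (a) holds.

The same equation $G=0$ gives the assertion for $L=0$. Finally, let $r>0$. In case (a) we have $\tau_0<\infty$ by Lemma~3, so $\tau_{1/\kappa_r}=0$. In case (b) we have $\tau_{1/\kappa_r}\ge\tau_{1/\kappa_i}>0$. The theorem is proved. \hfill$\Box$
\medskip

{\bf Remark 1.} The first argument of $F$ entered the proof only as a monomial of positive level. Hence, for $v(\varphi)>0$, Theorem~1 also holds for equations $F(x^\rho,y,\ldots,\delta^ny)=0$ with $\Re\rho>0$. One only replaces the generator $1$ of $\cal G$ by $\rho$.

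\section{Proofs of Theorems 2 and 3}

{\bf Proof of Theorem 2.} Put $P(z)=\sum\alpha_lz^l$ and $v_*=\Re\nu$. Then $L=x^\nu(P(\delta)+L_1)$, where the coefficients $x^{-\nu}A_l-\alpha_l$ of $L_1$ have positive $v$. If $P(s)\ne0$, the operator $P(\delta)$ is invertible on $x^s{\mathbb C}[t]$ and preserves degrees. So $v(Lg)=v(g)+v_*$ whenever $v(g)$ is large, and for $v(H)$ large the equation $Lg=H$ has the solution
\begin{equation}\label{inverse}
L^{-1}H=\sum_{m\ge0}\bigl(-P(\delta)^{-1}L_1\bigr)^mP(\delta)^{-1}x^{-\nu}H.
\end{equation}

We look for $\varphi_c=\varphi+\sum_{p\ge1}c^pu_p$. Expanding $F$ at $(x,\Phi)$, we put $u_1=L^{-1}x^N$ and determine $Lu_p$, $p\ge2$, from the terms of degree at least two in $u_1,\ldots,u_{p-1}$ and their derivatives. By induction $v(u_p)\ge p(N-2v_*)+v_*$ for large $N$. So $\varphi_c$ is a well defined solution, free of logarithms if $\varphi$ is. Its coefficient $\pi_{s,d}(c)$ at $x^st^d$ is a polynomial in $c$ of degree at most $\Re s$. The difference $g$ of two solutions as in the theorem satisfies $v(Lg)\ge v(g)+N-v_*$, which forces $g=0$ for large $N$.

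The coefficients of the linearizations along $\varphi_c$ and $\varphi$ agree at all levels below $N-v_*$. Since $A_n\ne0$, their polygons coincide for large $N$. Theorem~1 now settles the case $r=0$. For $r>0$ it shows that $\varphi_c$ has exact order $\sigma_1$ unless $c$ lies in one of the compact sets
$$
{\cal E}_m=\{c:\ |c|\le m,\ \ |\pi_{s,d}(c)|\le m^{1+\Re s}\,\Gamma(1+\sigma_2\Re s)\ \mbox{ for all }s,d\},\qquad m\in\mathbb N.
$$
It suffices to prove that all of them have capacity zero when $N$ is large.

Suppose that ${\cal E}_m$ has positive capacity. By the Bernstein--Walsh lemma \cite[Th.~5.5.7]{Ran} there is a constant $D$ such that
$$
\max_{|c|\le1}|\pi(c)|\le D^{\deg\pi}\max_{c\in{\cal E}_m}|\pi(c)|
$$
for every polynomial $\pi$. Hence the bounds defining ${\cal E}_m$ hold, with a larger $m$, on the unit disc. By Cauchy's inequalities they hold for the coefficients of $\varphi$ and of $u_1$. For $c$ outside a countable set, every monomial of these two series occurs in $\varphi_c$, so both have the properties listed in Lemma~2. Thus $\varphi$ and $u_1$ both have Gevrey order $\sigma_2$. We show that this is impossible for large $N$.

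Assume that $\varphi$ has Gevrey order $\sigma_2$, and fix $\sigma_2<\sigma'<\sigma<\sigma_1$. The monomials of the coefficients of $L_1$ satisfy (\ref{cone}) with some constant, because those of the $A_l$ do, and their levels are bounded away from zero. By (\ref{inverse}) we can therefore enlarge $C$, independently of $N$, so that $u_1$ satisfies (\ref{cone}). Take the parameters of Lemma~4 for $i=1$ and this $\sigma$. By (N1), the norms of $x$ and of the $\delta^l\varphi$ for the weight $\Lambda\vee a^{\sigma'}$ tend to zero as $\Lambda\to\infty$. So the $A_l$ have finite norms for such a weight, and hence they are $h_-$-finite. We apply Lemma~4 with $B_l=A_l$ and a fixed weight $\omega=\Lambda\vee Ka^\sigma$, independent of $N$.

If $N-v_*\ge a_\Lambda$ and $u_1$ has Gevrey order $\sigma_2$, then $X_\omega(u_1)<\infty$, and (\ref{apriori}) yields
$$
X_\omega(u_1)\le C_1\|x^N\|_\omega=C_1w(N).
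$$
On the other hand, the first term of $u_1$ is $x^{N-\nu}/P(N-\nu)$. The zeroth vertex is $(j_0,v_*)$ with $j_0=\deg P$, and $v_j-v_*=\kappa_1(j-j_0)>0$. By (\ref{w1}),
$$
X_\omega(u_1)\ge c_1N^{j-j_0}\,w(N+v_j-v_*)\ge c_2N^{(j-j_0)(1-\sigma\kappa_1)}\,w(N),
$$
with $c_1,c_2>0$ independent of $N$. As $\sigma\kappa_1<1$, the two bounds are incompatible for large $N$. \hfill$\Box$
\medskip

{\bf Remark 2.} The assumption (\ref{const}) cannot simply be omitted from Theorem~2. The equation $y(\delta y-1)=0$ has the solution $\ln x$. A solution $\ln x+u$ of the perturbed equation with $v(u)>0$ would satisfy $t\,\delta u^\circ=c\,x^N$, which for $c\ne0$ is impossible with coefficients polynomial in $t$.
\medskip

{\bf Proof of Theorem 3.} Put $\sigma=1/\kappa$, $\tau=\tau_\sigma(\varphi)$ and $b=\Im\lambda/\kappa$; note that $\Re\lambda=\kappa$. We first show that, for every $\eta>0$, the terms of $\varphi$ with
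\begin{equation}\label{far}
|b_k-b|\ge\eta,\qquad b_k=\Im s_k/\Re s_k,
\end{equation}
form a series of Gevrey order less than $\sigma$.

Let $\rho=1+{\rm i}\vartheta$ with a small real $\vartheta$. By (\ref{cone}), $\Re(\rho s)/\Re s$ tends to $1$ as $\vartheta\to0$, uniformly over the nonzero exponents of $\varphi$ and of the $A_l$. The series $\sum p_kx^{\rho s_k}$ satisfies the equation $F(x^\rho,y,\rho^{-1}\delta y,\ldots,\rho^{-n}\delta^ny)=0$, to which Remark~1 applies. For small $\vartheta$ the leading terms of the $A_l$, $l\in J$, remain leading, so the corresponding points lie on a line of slope $\Re(\rho\lambda)$. The other points stay above this line, at a distance bounded from below. Thus the new polygon has the slope $\Re(\rho\lambda)$, and its other slopes stay away from $\kappa$.

The new series diverges, and its exact order tends to $\sigma=\limsup\ln|p_k|/(\Re s_k\ln\Re s_k)$ as $\vartheta\to0$. By Theorem~1 this order equals $1/\Re(\rho\lambda)$ for small $\vartheta$. Hence
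$$
\ln|p_k|\le\sigma\,\frac{1-\vartheta b_k}{1-\vartheta b}\,\Re s_k\ln\Re s_k+O(\Re s_k).
$$
Using one positive and one negative value of $\vartheta$, we obtain the claim.

Now put $z_*=|\lambda|\tau^{-\kappa}$, and suppose that the moduli of all the roots of $\chi$ differ from $z_*$ by at least $2\varepsilon>0$. Take $\theta=0$, choose $V$ by (\ref{V}), and let $M=2V+2$. Put $h_\pm=K_\pm a^\sigma$, where $K_-<\sigma^\sigma\tau<K_+$. Then $u$ is $h_+$-finite by (N1). The sum $u^*$ of its terms satisfying (\ref{far}) is $h_-$-finite by the claim. We check the remaining assumption of Lemma~5.

Consider the operator $S=x^\lambda\delta$ on the space of series $H$ without logarithms such that $\|H\|_\omega<\infty$, $v(H)\ge a_\Lambda$, and all the exponents satisfy $|\Im s/\Re s-b|\le2\eta$. These conditions on exponents are preserved by $S$. For $\omega\in{\cal W}_\Lambda$, the operator multiplies the norm of a term $x^s$ of level $a$ by $|s|\,w(a+\kappa)/w(a)$. By (\ref{w1}) this factor lies between
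$$
\frac{|s|}{a+\kappa}\,K_+^{-\kappa}\qquad\mbox{and}\qquad\frac{|s|}{a}\,K_-^{-\kappa}.
$$
Here $|s|/a$ is close to $|\lambda|\sigma$, and $|\lambda|\sigma(\sigma^\sigma\tau)^{-\kappa}=z_*$. So the factor differs from $z_*$ by less than $\varepsilon$ if $\eta$ is small, the $K_\pm$ are close to $\sigma^\sigma\tau$, and $\Lambda$ is large. Then $\|(S-\zeta)H\|_\omega\ge\varepsilon\|H\|_\omega$ for every root $\zeta$, and factoring $\chi$ we get
$$
\|\chi(S)H\|_\omega\ge c_3\|H\|_\omega
$$
with a constant $c_3>0$.

For $g$ as in Lemma~5 with $X_\omega(g)<\infty$, and for large $\Lambda$, the series $H=x^\mu\delta^jg$ belongs to this space, and $\|H\|_\omega\ge X_\omega(g)$. By (\ref{w1}),
$$
a^{l-j}w(a+c)/w(a+v_j)=O\bigl(a^{\,l-j-\sigma(c-v_j)}\bigr),\qquad a\ge a_\Lambda.
$$
Thus $Y_{l,c}$ is bounded if $(l,c)$ lies on the line of the edge, and is $o(1)$ if $(l,c)$ lies above it. By (\ref{term}) with $c=\min(v_l,V)$, the series $\sum B_l\delta^lg$ therefore differs from $\sum_{l\in J}A_l^\circ\delta^lg$ by $o(1)X_\omega(g)$ in norm. Furthermore,
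$$
S^{l-j}x^\mu\delta^jx^s=s^l\bigl(1+O(1/|s|)\bigr)\,x^{s+\mu+(l-j)\lambda},
$$
so the latter sum differs from $\chi(S)H$ by $o(1)X_\omega(g)$ as well. This proves (\ref{apriori}) with $C_1=2/c_3$.

Lemma~5 and (N2), with $E=1$, now give $\sigma^\sigma\tau\le K_-$, a contradiction. Hence $|\zeta|=z_*$ for some root $\zeta$, which is the assertion of the theorem. \hfill$\Box$
\medskip

{\bf Example.} Let $\Re\lambda>0$ and $\lambda\notin\mathbb R$. For each $\beta\ne0$ the equation
$$
y\,(\delta-\lambda)^2y-(\delta-\lambda)y+xy=0
$$
has a solution $\varphi=\beta x^\lambda+\sum_{p,m\ge1}c_{p,m}x^{p+m\lambda}$, whose coefficients are determined recursively. It diverges, since $c_{1,1}=\beta$ and $(1+m\lambda)\,c_{1,m+1}=\beta(1+(m-1)\lambda)^2c_{1,m}$. Here $A_0^\circ=\lambda$, $A_1^\circ=-1$ and $A_2^\circ=\beta x^\lambda$. So the only positive slope is $\kappa=\Re\lambda$, and $\chi(z)=\beta z-1$. By Theorems 1 and 3, the whole series has exact Gevrey order $1/\kappa$ and type $|\beta\lambda|^{1/\kappa}$.

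\end{document}
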